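# Forcing a prescribed lattice of degrees of constructibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A countable lattice with 0 and 1 is the lattice of degrees of reals in a proper $\omega^\omega$-bounding extension if and only if it is complete and join-continuous. We also realize large classes of uncountable orders. For every $n\ge1$ it is consistent that the degrees of constructibility have breadth $n$ and $2^{\aleph_0}=\aleph_{n+1}$.

&nbsp;

The *degree* of a real $x$ in a generic extension of $V$ is the model $V[x]$. Degrees are ordered by inclusion, and when $V=L$ they are the degrees of constructibility. A forcing notion *realizes* a partial order $D$ if it forces that the degrees of all reals are ordered isomorphically to $D$. The problem of which orders can be realized goes back to Sacks [18], who realized the two-element chain. Accounts of it can be found in [13] and [3]. All our orders have a least element 0, and sublattices contain 0.

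In Boolean terms the problem concerns the countably generated complete subalgebras of a complete Boolean algebra. Two of them give the same degree exactly when they agree below an element of the generic ultrafilter. The simple algebra of Jech and Shelah [10] is the extreme case, with a single nonzero degree. Like Sacks' algebra it is built from finitely branching trees, and the extension is *$\omega^\omega$-bounding*: every function in $\omega^\omega$ is bounded by one from the ground model.

Over $L$, Adamowicz realized the finite lattices [1] and the countable well-founded lattices with 1 [2]. Groszek and Shore [9] realized the countable dually algebraic lattices. These are the complete lattices in which every element is a meet of cocompact elements, where $c$ is cocompact if $\bigwedge X\le c$ implies $\bigwedge F\le c$ for some finite $F\subseteq X$. Lubarsky [15] showed that completeness is necessary for countable lattices. For uncountable orders there are particular examples, such as $\omega_2$ [4], the reverse of $\omega_1+1$ [8] and those of [12]; the absence of a general theorem is noted in [3]. The Souslin tree constructions of [7] and [6] concern degrees of sets of ordinals rather than reals.

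Call a countable lattice *join-continuous* if for every $b$ and every sequence $z_0\ge z_1\ge\cdots$ that has an infimum,
$$
\bigwedge_n(b\vee z_n)=b\vee\bigwedge_n z_n.\tag1
$$

**Theorem 1.** *A countable lattice with 1 is realized by a proper $\omega^\omega$-bounding forcing if and only if it is complete and join-continuous.*

This class contains the class of [9], and is larger. For an example, take the finitely supported sequences with values in $\{0\}\cup\{1/n:n\ge1\}$, order them pointwise, and add a greatest element. This lattice is complete and join-continuous, but only its greatest element is cocompact. We do not settle whether (1) remains necessary when unbounded reals are allowed.

**Theorem 2.** *Let $D$ be a lattice in which every countable set is contained in a countable sublattice that is, as a lattice in its own right, complete and join-continuous. Then $D$ is realized by a proper $\omega^\omega$-bounding forcing. If CH holds and $|D|\le\aleph_1$, the forcing preserves cardinals.*

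In particular, a well-founded lattice of any size can be realized if and only if each of its countable subsets is bounded. (Countably many degrees always have an upper bound.)

**Corollary 1.** *Let $D\in L$ be a lattice whose principal ideals are countable in $L$. Then $D$ is isomorphic to an initial segment of the degrees of constructibility in some $\omega^\omega$-bounding extension of $L$ if and only if its principal ideals are complete and join-continuous.*

A degree of constructibility has at most $\aleph_1$ predecessors, so Theorem 2 must sometimes collapse cardinals. The next theorem preserves them, with no bound on $|D|$.

**Theorem 3.** *Assume CH. Let $D$ be a well-founded partial order in which every element has at most $\aleph_1$ predecessors, every countable set has a supremum, and the subsets of any countable set have only countably many suprema. Then $D$ is realized by a proper $\omega^\omega$-bounding forcing with the $\aleph_2$-chain condition.*

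An upper semilattice has *breadth* at most $n$ if every finite join is the join of at most $n$ of its terms. Andretta and Notaro [3] proved that the degrees of constructibility have breadth at most $n$ if and only if $\mathbb R^{n+2}$ is the union of $\Sigma^1_2$ sets $A_0,\dots,A_{n+1}$ such that $A_i$ meets every line parallel to the $i$th axis in a countable set. This implies $2^{\aleph_0}\le\aleph_{n+1}$. They asked whether the bound can be attained when $n>1$.

**Corollary 2.** *For every $n\ge1$ there is a cardinal-preserving generic extension of $L$ in which the degrees of constructibility have breadth $n$ and $2^{\aleph_0}=\aleph_{n+1}$.*

The same forcing also gives the following.

**Theorem 4.** *There is a proper $\omega^\omega$-bounding extension in which the degrees form an infinite dense linear order.*

We prove Theorems 2 and 4 first, then Theorem 3 and Corollary 2, and last the necessity in Theorem 1 and Corollary 1. The conditions are products of finite sets, required to contain copies of certain labeled graphs. The graphs come from the lattice representations of Jónsson [11] and Pudlák [17], and Lemmas 2 and 10 are forms of Lerman's homogeneity and splitting arguments [14]. The main new steps are the relabeling in Lemma 9, which does without cocompact elements, and the doubling operation (7), which yields the chain condition.

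&nbsp;

We begin with the graphs. Consider finite graphs whose edges are labeled by elements of a lattice $E$. Write $u\equiv_d v$ if $u=v$ or if $u$ and $v$ are joined by a path all of whose labels are $\ge d$. A graph $Y^+$ *extends* $Y$ if it contains $Y$ as a labeled subgraph and each relation $\equiv_d$ of $Y$ is the restriction of that of $Y^+$. A *morphism* is a map on vertices that sends each edge either to a single vertex or to an edge with the same or a larger label. Morphisms preserve every $\equiv_d$.

**Definition.** The *frames* over $E$ are generated by two rules:

(2)(i) A single edge with any label is a frame.

(ii) If $w_0w_4$ is an edge of a frame, with label $\lambda$, and $a\wedge b\le\lambda$, then adding a new path $w_0w_1w_2w_3w_4$ with labels $a,b,a,b$ gives a frame.

The frame obtained in (ii) extends the old one, because $d\le a$ and $d\le b$ imply $d\le\lambda$. Applying a meet-preserving map to the labels of a frame gives a frame.

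**Lemma 1.** *Let $\pi:\Lambda\to E$ be a lattice homomorphism and let $Z$ be a frame over $E$, with label $\lambda_\varepsilon$ on the edge $\varepsilon$. Let $\mu_\varepsilon\in\Lambda$ satisfy $\pi(\mu_\varepsilon)\le\lambda_\varepsilon$. Then there are labels $\nu_\varepsilon\ge\mu_\varepsilon$ with $\pi(\nu_\varepsilon)\le\lambda_\varepsilon$ that make the same graph a frame over $\Lambda$.*

*Proof.* For a single edge take $\nu=\mu$. Otherwise let the last path have edges $\varepsilon_1,\dots,\varepsilon_4$ and be attached to $\varepsilon$. Label it alternately by $\alpha=\mu_{\varepsilon_1}\vee\mu_{\varepsilon_3}$ and $\beta=\mu_{\varepsilon_2}\vee\mu_{\varepsilon_4}$. Replace $\mu_\varepsilon$ by $\mu_\varepsilon\vee(\alpha\wedge\beta)$, whose image is still $\le\lambda_\varepsilon$, and apply induction to the rest of $Z$. $\square$

**Lemma 2.** *Let $u\not\equiv_e v$ in a frame $Z$. Then $Z$ has a label $a\not\ge e$ with the following property.*

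(3) *For every frame $Y$ and every edge $yy'$ of $Y$ with label $\ge a$, there is a frame $Y^+$ extending $Y$ in which $(y,y')$ belongs to the equivalence relation generated by $\equiv_e$ and the pairs $(k(u),k(v))$, where $k:Z\to Y^+$ is a morphism.*

*Proof.* We use induction on $Z$. We may replace $u$ and $v$ by $\equiv_e$-equivalent vertices. Also, if some morphism of $Z$ onto a single edge with label $a$ separates $u$ from $v$, then (3) holds with $Y^+=Y$. This covers (2)(i).

Let $Z$ come from $Z_0$ by (2)(ii). Suppose that $u,v\in Z_0$, and take the label and the frame $Y^+$ given by induction. Each morphism $k:Z_0\to Y^+$ extends to $Z$ after enlarging $Y^+$: if $k$ collapses $w_0w_4$, collapse the new path too; otherwise attach a copy of the path to the image edge. Doing this for the finitely many $k$ proves (3).

Otherwise we may assume that $u$ is not $\equiv_e$-equivalent to a vertex of $Z_0$. Then the labels $a,b$ of the new path are not both $\ge e$. The characteristic functions of $\{w_1,w_2\}$ and $\{w_2,w_3\}$ are morphisms onto edges labeled $a$ and $b$ respectively. If $a,b\not\ge e$, one of them separates $u$ from $v$. If $b\ge e$, then $\{w_1,w_2\}$ is the $\equiv_e$-class of $u$, and the first one does. The case $a\ge e$ is symmetric. $\square$

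&nbsp;

We now define a forcing notion $\mathcal P$ for an arbitrary lattice $D$. If $x$ and $y$ are $\{0,1\}$-valued functions on the same subset of $D\times\omega$, write $x\equiv_d y$ when they agree at all coordinates $(d,i)$ in their domain. Let $C\subseteq D$ be finite, and let $h$ map the vertices of a frame to such functions. We call $h$ a *$C$-map* if
$$
u\equiv_c v\ \text{ implies }\ h(u)\equiv_c h(v)\qquad(c\in C),\tag4
$$
and *$C$-exact* if the converse implications hold as well.

Let $p\subseteq2^{E\times\omega}$. A finite set $J\subseteq E\times\omega$ is a *cut* of $p$ if $p$ is the product of its projections $p|J$ and $p|J^c$. Unions and differences of two cuts are cuts.

**Definition.** A *condition* is a nonempty closed set $p\subseteq2^{E\times\omega}$, where the *support* $E=E_p$ is a countable sublattice of $D$, such that

(5)(i) every finite subset of $E\times\omega$ is contained in a cut of $p$;

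(ii) for every frame $Z$ over $E$ and all finite $C\subseteq E$ and $J\subseteq E\times\omega$, there is a $C$-exact $h:Z\to p$ whose values all agree on $J$.

We let $q\le p$ if $E_q\supseteq E_p$ and $q$ projects into $p$. The notation $q\subseteq p$ will mean that $q\le p$ is a condition with the same support. A single point with support $\{0\}$ is a condition.

If $J$ is a cut of $p$ and $s\in p|J$, then $p_s=\{x\in p:s\subseteq x\}$ is a condition, and these finitely many conditions are predense below $p$. If $r\le p_s$, then $p'=(p|J)\times(r|J^c)$ is a condition, $p'\le p$, and $p'_s=r$. Treating each $s$ in turn, we can strengthen all the $p_s$ without changing $p|J$. We call this *thinning above $J$*.

Given $E$, let $(Z_n,C_n)$ list, each infinitely often, all pairs of a frame over $E$ and a finite subset of $E$. It is immediate that

(6) if $E\times\omega$ is partitioned into finite *blocks* $I_n$, and $h_n:Z_n\to2^{I_n}$ is $C_n$-exact for each $n$, then $q=\prod_n\operatorname{ran}h_n$ is a condition.

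A *fusion* below $p$ builds such a $q$ as follows. Start with $p_0=p$ and $J_0=\emptyset$. At step $n$, thin $p_n$ above $J_n$ if desired, obtaining $p'_n$. Choose a cut $J_{n+1}\supseteq J_n$ of $p'_n$ that contains the $n$th element of $E\times\omega$, and a $C_n$-exact $h_n:Z_n\to p'_n|I_n$, where $I_n=J_{n+1}-J_n$. This is possible by (5), since an exact map stays exact when its values are restricted to a large enough finite set. Let $p_{n+1}=\{x\in p'_n:x|I_n\in\operatorname{ran}h_n\}$. The resulting $q$ is below every $p'_n$.

**Lemma 3.** *If $E\supseteq E_p$ is a countable sublattice, then some $q\le p$ has support $E$.*

*Proof.* Apply Lemma 1 to $Z_n$ and the inclusion $E_p\to E$, with $\mu_\varepsilon=\bigvee\{c\in C_n\cap E_p:c\le\lambda_\varepsilon\}$. This gives a frame over $E_p$ with the same relations $\equiv_c$ for $c\in C_n\cap E_p$. Choose $(C_n\cap E_p)$-exact maps of these frames into successive blocks of $p$, as in a fusion.

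Then *pad* the $n$th block with finitely many unused coordinates from $(E-E_p)\times\omega$, so that all of them are eventually used. For $c\in C_n-E_p$, take enough coordinates $(c,i)$ to let $h_n(u)$ code the $\equiv_c$-class of $u$ on them. Put 0 on the other new coordinates. Now (6) applies. $\square$

A generic $G$ therefore determines a function $g:D\times\omega\to2$ whose restriction to $E_p\times\omega$ lies in (the closed set coded by) $p$, for each $p\in G$. Let $g_d(i)=g(d,i)$. A function on $p$ is regarded as a function on every $q\le p$, and is applied to $g$ by restriction.

**Lemma 4.** *$\mathcal P$ is proper and $\omega^\omega$-bounding. For every name $\dot x$ for a real, densely many $q$ carry a continuous $f:q\to2^\omega$ such that $q\Vdash\dot x=f(\dot g)$.*

*Proof.* Let $M$ be a countable elementary submodel of a large $H_\theta$, containing $D$, $p$ and the name in question. Carry out a fusion below $p$ with $E=M\cap D$, each step inside $M$. At step $n$, thin so that every $(p'_n)_s$ lies in the $n$th dense open set of $M$, and so that the support contains the finitely many elements of $E$ needed at that step.

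Then each dense open set of $M$ has a finite subset in $M$ that is predense below $q$. This gives the first two assertions. Each digit of $\dot x$ is determined below $q$ by some $g|J_n$, which gives the third. $\square$

From now on $f$ and $f^*$ denote continuous functions into $2^\omega$. If $f(x)=f(y)$ implies $f^*(x)=f^*(y)$ on $p$, then by compactness $f^*$ is a continuous function of $f$, and so $p\Vdash f^*(\dot g)\in V[f(\dot g)]$. For $d\in E_p$, say that $p$ *reduces $f$ to $d$* if $x\equiv_d y$ implies $f(x)=f(y)$ on $p$.

**Lemma 5.** *$f(g)\in V[g_d]$ if and only if some condition in $G$ reduces $f$ to $d$. Moreover, $g_c\in V[g_d]$ if and only if $c\le d$.*

*Proof.* One direction of the first claim has just been noted. For the other, let $p\in G$ force that $f(\dot g)$ is the $\alpha$th element of $L[A,\dot g_d]$, where $A\in V$ is a set of ordinals and $d\in E_p$. Suppose that $x\equiv_d y$ in $p$ and $f(x)\ne f(y)$. For a large cut $J$, with $s=x|J$ and $t=y|J$, some digit of $f$ has opposite constant values on $p_s$ and $p_t$. Replacing $s$ by $t$ is an isomorphism of the forcing below $p_s$ onto the forcing below $p_t$. It changes $f(g)$ but not $g_d$, a contradiction.

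If $c\le d$, a fusion in which every $h_n$ is $\{c,d\}$-exact reduces the $c$th row to $d$. If $c\not\le d$, then (5)(ii), applied to a single edge labeled $d$, shows that no condition does. $\square$

&nbsp;

Our next goal is to show that there are no other degrees. In Lemmas 6–10, $p$ has a fixed support $E$ with greatest element 1, and $f$ is defined on $p$.

If $x,y$ belong to a condition $q$ obtained by fusion, let $y^n\in q$ agree with $x$ on $J_n$ and with $y$ elsewhere. Then $y^0=y$ and $y^n\to x$. So to show that $q$ reduces $f$ to $d$, it suffices to consider pairs that differ on a single block.

**Lemma 6.** *Let $a\in E$ and let $C\subseteq E$ be finite. Suppose that every frame $Y$ extends to a frame $Y^+$ such that $f(h(y))=f(h(y'))$ for all $C$-maps $h:Y^+\to p$ and all edges $yy'$ of $Y$ with label $\ge a$. Then some $q\subseteq p$ reduces $f$ to $a$.*

*Proof.* Use a fusion without thinning. At step $n$ choose a $(C_n\cup C\cup\{a\})$-exact $k:Z_n^+\to p|I_n$, and let $h_n=k|Z_n$.

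Suppose that $x\equiv_a x'$ in $q$ differ only on $I_n$, where they equal $k(u)$ and $k(v)$ with $u,v\in Z_n$. Then $u\equiv_a v$ in $Z_n$. The map $w\mapsto k(w)\cup x|I_n^c$ is a $C$-map of $Z_n^+$ into $p$. Applying the hypothesis along a path from $u$ to $v$ gives $f(x)=f(x')$. $\square$

**Lemma 7.** *Some $q\subseteq p$ reduces $f$ to 1. If $p$ reduces $f$ to $a$ and to $b$, then some $q\subseteq p$ reduces $f$ to $a\wedge b$.*

*Proof.* For the first claim take each $h_n$ to be exact for 1 as well, and precede it by a map that picks one vertex from each $\equiv_1$-class. It remains exact, and $\equiv_1$ is equality on $q$.

For the second apply Lemma 6 with $C=\{a,b\}$. Obtain $Y^+$ by attaching a path $a,b,a,b$ to every edge of $Y$ with label $\ge a\wedge b$. $\square$

Say that $p$ *settles $f$ at $e$* if both of the following hold. Whenever some $q\subseteq p$ reduces $f$ to $d$, we have $d\ge e$. For every $q\subseteq p$ and every $c\not\le e$, some $r\subseteq q$ reduces $f$ to an element $d\not\ge c$.

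**Lemma 8.** *If $E$ is complete, then some $q\subseteq p$ settles $f$ at some $e\in E$.*

*Proof.* Suppose not, and let $E=\{e_n:n<\omega\}$. Choose $p\supseteq q_0\supseteq q_1\supseteq\cdots$ so that for each $n$ one of two things happens. Either $q_n$ reduces $f$ to some $d\not\ge e_n$, or there is $c\not\le e_n$ such that $c\le d$ whenever some $r\subseteq q_n$ reduces $f$ to $d$.

Let $e$ be the infimum of all $d$ to which some $q_n$ reduces $f$. In either case $e\ne e_n$, a contradiction. $\square$

**Lemma 9.** *If $E$ is join-continuous and $p$ settles $f$ at $e$, then some $q\subseteq p$ reduces $f$ to $e$.*

*Proof.* Let $\Lambda$ be the lattice of functions $E\to E$ generated by the constants and the identity. If $d_k$ decreases with infimum $e$ and $\nu\in\Lambda$, then $\nu(d_k)$ decreases with infimum $\nu(e)$. This follows by induction on $\nu$, using (1) twice for a join.

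By Lemma 7 and the definition of settling, inside any $r\subseteq p$ there are conditions $r_0\supseteq r_1\supseteq\cdots$ that reduce $f$ to the terms of such a sequence $d_k$. Hence, given finitely many pairs $(c,\nu)$ with $c\not\le\nu(e)$, some $r'\subseteq r$ reduces $f$ to an element $z\ge e$ such that $c\not\le\nu(z)$ for all these pairs.

We build $q$ by fusion. At step $n$ let $C=C_n\cup\{e\}$. Apply Lemma 1 to $Z_n$ and the homomorphism $\nu\mapsto\nu(e)$, taking $\mu_\varepsilon(z)=\lambda_\varepsilon\vee z$ if $\lambda_\varepsilon\ge e$, and $\mu_\varepsilon(z)=\lambda_\varepsilon$ otherwise. Then $\nu_\varepsilon(e)=\lambda_\varepsilon$, and for each $z\in E$ the labels $\nu_\varepsilon(z)\ge\lambda_\varepsilon$ define a frame $Z_n(z)$.

Let $p_n|J_n=\{s_1,\dots,s_m\}$. Thin successively so that $(p'_n)_{s_i}$ reduces $f$ to some $z_i\ge e$, and
$$
c\not\le\nu_\varepsilon(z_1\vee\dots\vee z_i)\quad\text{whenever }c\in C\text{ and }c\not\le\lambda_\varepsilon.
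$$
The $i$th choice uses the functions $t\mapsto\nu_\varepsilon(z_1\vee\dots\vee z_{i-1}\vee t)$.

Put $z=z_1\vee\dots\vee z_m$. The frames $Z_n$ and $Z_n(z)$ have the same relations $\equiv_c$ for $c\in C$, and $u\equiv_e v$ in $Z_n$ implies $u\equiv_z v$ in $Z_n(z)$. Choose $h_n$ to be $(C\cup\{z_1,\dots,z_m\})$-exact on $Z_n(z)$. It is then $C$-exact on $Z_n$.

If $x\equiv_e y$ in $q$ differ only on $I_n$, they extend the same $s_i$ and satisfy $x\equiv_{z_i}y$. Therefore $f(x)=f(y)$. $\square$

**Lemma 10.** *Suppose that for every $r\subseteq p$ and finite $A\subseteq E$ there are $r'\subseteq r$ and $e\in E$ such that $r'$ reduces both $f$ and $f^*$ to $e$, while no $r''\subseteq r'$ reduces $f$ to an element $a\not\ge e$ of $A$. Then there is $q\subseteq p$ on which $f(x)=f(y)$ implies $f^*(x)=f^*(y)$.*

*Proof.* At step $n$ of a fusion let $A$ be the set of labels of $Z_n$. Thin to $p'=p'_n$ so that each $p'_s$, for $s\in p'|J_n$, has the stated property of $r'$ with some $e_s$. Let $C$ consist of $C_n$ and all the $e_s$.

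Start with a cut $J\supseteq J_n$ and a $C$-exact $h:Z_n\to p'|(J-J_n)$. We shall enlarge $J$ and lengthen the values of $h$ until
$$
f[p'_{s\cup h(u)}]\cap f[p'_{s\cup h(v)}]=\emptyset\quad\text{whenever }u\not\equiv_{e_s}v.
$$
Lengthening by a $C$-map preserves exactness and any disjointness already achieved, so we may treat one triple $(s,u,v)$ at a time.

There is a $C$-map $k:Z_n\to p'_{s\cup h(u)}$ with $f(k(u))\ne f(k(v))$. Otherwise take the label $a\not\ge e_s$ given by Lemma 2. Applying (3) to each edge of a frame $Y$ with label $\ge a$ verifies the hypothesis of Lemma 6 for $p'_{s\cup h(u)}$. Some subcondition would then reduce $f$ to $a$, contrary to the choice of $e_s$.

Let $w$ be the point $k(v)$ with its part $h(u)$ replaced by $h(v)$. If $f(w)\ne f(k(u))$, lengthen $h$ by $k$. If not, then $f(w)\ne f(k(v))$, and we lengthen $h$ by the constant map with value $k(v)$. In either case continuity gives the required disjointness once the new cut is large enough. The final $h$ is $h_n$.

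Now let $x,y\in q$ and $f(x)=f(y)$. Assume inductively that $f(y^n)=f(x)$, and let $s=x|J_n$, $x|I_n=h_n(u)$, $y|I_n=h_n(v)$. By construction $u\equiv_{e_s}v$, so $y^n\equiv_{e_s}y^{n+1}$. Hence neither $f$ nor $f^*$ changes from $y^n$ to $y^{n+1}$. In the limit, $f^*(y)=f^*(x)$. $\square$

*Proof of Theorem 2.* Given a condition and a name for a real, use Lemmas 4 and 3 to represent the name by some $f$ on a stronger condition whose support is complete and join-continuous. By Lemmas 8 and 9, a subcondition settles $f$ at some $e$ and reduces $f$ to $e$. Lemma 10 then applies with $f^*$ the $e$th row, and gives a condition forcing $V[f(\dot g)]=V[\dot g_e]$.

By Lemma 5, $d\mapsto V[g_d]$ is an isomorphism of $D$ onto the degrees. If CH holds and $|D|\le\aleph_1$, then $|\mathcal P|\le\aleph_1$. $\square$

*Proof of Theorem 4.* Take $D=\mathbb Q\cap[0,1]$ and use the dense set of conditions with support $D$. For a real $x\in V[G]$ let $F(x)=\{d:x\in V[g_d]\}$. This is a final segment of $D$, and it contains 1 by Lemma 7.

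If $F(x)\subseteq F(x^*)$, then $x^*\in V[x]$. To see this, let $p$ force the inclusion, with $x=f(g)$ and $x^*=f^*(g)$. Given $r\subseteq p$ and a finite $A$, decide the least element $e$ of $F(x)\cap(A\cup\{1\})$, and use Lemma 5 to reduce both functions to $e$. This verifies the hypothesis of Lemma 10. So the degrees are linearly ordered.

If $p$ forces that $\inf F(f(\dot g))$ is the rational $e$, then every subcondition of $p$ settles $f$ at $e$. By Lemma 9, $p$ forces $e\in F(f(\dot g))$.

Now let $V[x]\subsetneq V[y]$ and pick $d\in F(x)-F(y)$. It follows that $d<\inf F(y)$. For a rational $d'$ between them, $V[x]\subseteq V[g_d]\subsetneq V[g_{d'}]\subsetneq V[y]$. $\square$

&nbsp;

We turn to Theorem 3. To amalgamate two conditions we need copies of a frame in both of them that agree on the common coordinates. For this purpose we enlarge the class of frames.

For a complete lattice $E$ and $\rho\in E$, let
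$$
E^\rho=\{(a_0,a_1)\in E^2:a_0\wedge\rho=a_1\wedge\rho\}.
$$
This is a complete lattice, with coordinatewise meets. We add to (2) a third rule, simultaneously for all complete lattices:

(7) If $Z$ is a frame over $E^\rho$, then $Z\times2$ is a frame over $E$. Its edges in the layer $Z\times\{i\}$ carry the $i$th coordinates of the labels of $Z$, and each $(u,0)$ is joined to $(u,1)$ by an edge labeled $\rho$.

Meet-preserving maps still carry frames to frames, since such a map $\pi:E\to F$ induces one from $E^\rho$ to $F^{\pi(\rho)}$.

Put $c^*=(c,c\wedge\rho)$. The map $c\mapsto c^*$ preserves meets, and an element $(a_0,a_1)$ of $E^\rho$ is $\ge c^*$ exactly when $a_0\ge c$. Moreover,
$$
(u,0)\equiv_c(v,0)\text{ in }Z\times2\quad\text{if and only if}\quad u\equiv_{c^*}v\text{ in }Z.\tag8
$$
Indeed, if $c\not\le\rho$, a path with labels $\ge c$ cannot change layers. If $c\le\rho$, the two layers have the same edges with labels $\ge c$. The symmetric statement holds for layer 1.

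**Lemma 11.** *Lemma 2 holds for the enlarged class of frames.*

*Proof.* We continue the induction, for all complete lattices at once. Let $Z=Z_0\times2$. If $u,v$ lie in different layers and $\rho\not\ge e$, the projection onto an edge labeled $\rho$ separates them. Otherwise, by symmetry and passing to an equivalent vertex, we may assume that $u=(u_0,0)$ and $v=(v_0,0)$.

Then $u_0\not\equiv_{e^*}v_0$, and induction gives a label $\bar a=(a_0,a_1)$ of $Z_0$ with $a_0\not\ge e$. We claim that $a_0$ satisfies (3).

Let $yy'$ be an edge of $Y$ with label $\lambda\ge a_0$. Apply $*$ to the labels of $Y$. Since $\bar a\wedge1^*=a_0^*\le\lambda^*$, we may attach to $yy'$ a path with labels $\bar a,1^*,\bar a,1^*$. Note that $1^*\ge e^*$. Apply the inductive hypothesis to the two new edges labeled $\bar a$, one after the other, obtaining a frame $Y_1$ over $E^\rho$.

Let $Y^+=Y_1\times2$ and identify $Y$ with its copy in layer 0. By (8), $Y^+$ extends $Y$. Each morphism $k:Z_0\to Y_1$ gives a morphism $k\times\mathrm{id}:Z\to Y^+$, and (3) follows. $\square$

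*Proof of Theorem 3.* We make three changes in the definition of $\mathcal P$.

(9)(i) A support is a countable set $E\subseteq D$ containing the suprema of all its subsets. It is a complete lattice, with its own meets.

(ii) Frames are generated by (2) and (7).

(iii) A $C$-map must satisfy (4) for every $c$ in the support. It is $C$-exact if the converse holds for $c\in C$.

By hypothesis every countable set is contained in a support. For supports $E\subseteq F$, the *trace* $\lambda\mapsto\sup\{d\in E:d\le\lambda\}$ is a meet-preserving map from $F$ to $E$. It turns a frame over $F$ into a frame over $E$ with the same relations $\equiv_d$ for all $d\in E$. So Lemma 3 holds, with the trace in place of Lemma 1.

In Lemma 4, let $E$ be the set of suprema of subsets of $M\cap D$. At step $n$ thin as before, making the support of $p'_n$ contain $C_n\cap M$. The trace of $Z_n$ on that support belongs to $M$, and we choose $h_n$ for it inside $M$. The cuts are chosen to exhaust $(M\cap D)\times\omega$. Afterwards we pad the blocks with the coordinates in $(E-M)\times\omega$, as in Lemma 3. The result is again a condition below every $p'_n$, so Lemma 4 holds.

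The proofs of Lemmas 5, 6, 7 and 10 are unchanged, with Lemma 11 in place of Lemma 2. Given $f$ on $p$, use well-foundedness to choose a minimal $e$ to which some $q\subseteq p$ reduces $f$. By Lemma 7, no $r\subseteq q$ reduces $f$ to an element $a\not\ge e$. Thus Lemma 10 applies as in Theorem 2, and $\mathcal P$ realizes $D$.

It remains to prove the chain condition. Given $\aleph_2$ conditions, we may assume by CH that their supports form a $\Delta$-system. Its root $R$ is a support, so it has a greatest element $\rho$. Since $\rho$ has at most $\aleph_1$ predecessors, we may also assume that in each support the elements below $\rho$ are exactly those of $R$. By CH again, two of the conditions, $p$ and $p'$, admit an order isomorphism $\sigma:E_{p'}\to E_p$ that fixes $R$ pointwise and carries $p'$ to $p$.

Let $E\supseteq E_p\cup E_{p'}$ be a support, and let $\pi,\pi'$ be the traces onto $E_p,E_{p'}$. For $\lambda\in E$, both $\pi(\lambda)\wedge\rho$ and $\sigma\pi'(\lambda)\wedge\rho$, computed in $E_p$, equal the largest element of $R$ below $\lambda$. So
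$$
\lambda\mapsto(\pi(\lambda),\sigma\pi'(\lambda))
$$
is a meet-preserving map from $E$ to $(E_p)^\rho$. By (7), each frame $Z_n$ over $E$ gives a frame $Z_n\times2$ over $E_p$.

Choose maps $k_n$ of these frames into successive blocks of $p$, exact for $(C_n\cap E_p)\cup\sigma[C_n\cap E_{p'}]$. By (9)(iii), $k_n(u,0)$ and $k_n(u,1)$ agree at all coordinates in $R\times\omega$. We may therefore let $h_n(u)$ be the union of $k_n(u,0)$ and the copy of $k_n(u,1)$ under $\sigma^{-1}$.

By (8), $h_n$ is exact on $Z_n$ for $C_n\cap(E_p\cup E_{p'})$. Pad the blocks with the remaining coordinates. Then (6) gives a condition below both $p$ and $p'$. $\square$

&nbsp;

For Corollary 2 we need large semilattices of small breadth. Such semilattices were constructed by Ditor [5], Wehrung [20] and, from square principles, Notaro [16]. We need them to satisfy the hypotheses of Theorem 3 as well, so we give a construction. It is close in spirit to [16], and uses a semilattice-valued form of Todorčević's $\rho$-function [19].

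**Lemma 12.** *Assume $V=L$. For every $n\ge1$ there is an order of size $\aleph_{n+1}$ and breadth at most $n$ that satisfies the hypotheses of Theorem 3.*

*Proof.* Along with the order $K$, of size $\kappa=\aleph_{n+1}$, we construct an injection $\theta:\kappa\to K$ such that $\theta(0)=0$ and each set $\{\xi:\theta(\xi)\le x\}$ is closed under countable suprema. For $n=1$ take $\omega_2$ and the identity.

Given $K$ and $\theta$, fix a $\square_\kappa$-sequence. Thus for limit $\gamma<\kappa^+$, the set $C_\gamma$ is closed unbounded in $\gamma$ and has order type at most $\kappa$, and $C_\beta=C_\gamma\cap\beta$ at its limit points $\beta$. Assume $0\in C_\gamma$, and let $C_{\beta+1}=\{0,\beta\}$.

Define $\delta(\alpha,\gamma)\in K$ for $\alpha\le\gamma<\kappa^+$ by recursion on $\gamma$, with $\delta(\gamma,\gamma)=0$. Let $c_\xi$ enumerate $C_\gamma$ increasingly. Put $t_\xi=\theta(\xi)$ if $\xi$ is zero or a limit, and
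$$
t_{\xi+1}=t_\xi\vee\theta(\xi+1)\vee\delta(c_\xi,c_{\xi+1}).
$$
For $\alpha<\gamma$ let $\delta(\alpha,\gamma)=\delta(\alpha,c_\xi)\vee t_\xi$, where $c_\xi=\min(C_\gamma-\alpha)$.

Let $F_\gamma(x)=\{\alpha\le\gamma:\delta(\alpha,\gamma)\le x\}$. We claim, by induction on $\gamma$, that

(10)(i) if $\beta\in F_\gamma(x)$, then $F_\beta(x)=F_\gamma(x)\cap(\beta+1)$;

(ii) $F_\gamma(x)$ has size at most $\aleph_1$ and is closed under countable suprema.

We prove (i) first for $\beta=c_\xi$, by induction on $\xi$; here $t_\xi\le x$. The case $\xi=0$ is trivial. If $\xi$ is a limit, coherence gives $\delta(\alpha,\gamma)=\delta(\alpha,\beta)$ for $\alpha<\beta$. If $\xi=\eta+1$, the two sets agree above $c_\eta$ by definition. Both contain $c_\eta$, so both meet $c_\eta+1$ in $F_{c_\eta}(x)$. For general $\beta<\gamma$, the ordinal $c_\xi=\min(C_\gamma-\beta)$ belongs to $F_\gamma(x)$, and we apply the inductive hypothesis to $c_\xi$.

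It follows that $F_\gamma(x)-\{\gamma\}$ is the union of the sets $F_{c_\xi}(x)$ with $t_\xi\le x$. There are at most $\aleph_1$ of these, because $\theta(\xi)\le t_\xi$.

Let $\alpha_i\in F_\gamma(x)$ increase strictly to $\alpha<\gamma$. Put $c_\xi=\min(C_\gamma-\alpha)$ and $c_{\xi_i}=\min(C_\gamma-\alpha_i)$. If some $\xi_i=\xi$, then $c_\xi\in F_\gamma(x)$, and $\alpha\in F_\gamma(x)$ by (i) and induction. Otherwise $\xi=\sup\xi_i$ is a limit and $\alpha=c_\xi$. Since $\theta(\xi_i)\le x$ for all $i$, we get $\delta(\alpha,\gamma)=\theta(\xi)\le x$. This proves (10).

Order $K'=\kappa^+\times K$ by
$$
(\alpha,y)\le(\gamma,x)\quad\text{if}\quad y\le x\text{ and }\alpha\in F_\gamma(x).
$$
By (10), this is a well-founded partial order in which every element has at most $\aleph_1$ predecessors. Its least element is $(0,0)$. Also by (10), a nonempty countable family $(\alpha_i,y_i)$ has the supremum
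$$
\Big(\alpha,\ \bigvee_i\big(y_i\vee\delta(\alpha_i,\alpha)\big)\Big),\qquad\alpha=\sup_i\alpha_i.
$$
For subfamilies of a fixed countable family there are countably many possible $\alpha$, and for each of them countably many second coordinates. For a finite family, one term gives $\alpha$ and at most $n$ terms give the second coordinate, so the breadth is at most $n+1$. Finally, $\theta'(\alpha)=(\alpha,0)$ is as required, by (10)(ii). $\square$

*Proof of Corollary 2.* Apply Theorem 3 over $L$ to the order of Lemma 12. Cardinals are preserved and there are $\aleph_{n+1}$ degrees, each containing $\aleph_1$ reals. So $2^{\aleph_0}=\aleph_{n+1}$. The breadth cannot be less than $n$, by the bound quoted from [3]. $\square$

&nbsp;

It remains to prove that the conditions in Theorem 1 and Corollary 1 are necessary. Let $W$ be an $\omega^\omega$-bounding extension of $V$, and assume that $W$ is obtained by proper forcing or that $V=L$. We work in $W$, and write $x\le y$ for $x\in V[y]$. Fix a real $g$ such that the degrees $\le g$ form a countable lattice.

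There are a countable set $R$ of reals $\le g$, closed under the join $\oplus$ and meeting every degree $\le g$, and a sequence of Borel functions $\Phi_i$ coded in $V$, such that
$$
\{y\in R:y\le x\}=\{\Phi_i(x):i<\omega\}\qquad(x\in R).\tag{11}
$$

If $V=L$, then $\omega_1=\omega_1^L$ by bounding. Take a countable $L_\beta[g]\prec L_{\omega_1}[g]$ meeting every degree $\le g$. Let $R$ be its set of reals, and let the $\Phi_i(x)$ list the reals of $L_\beta[x]$.

If $W=V[G]$ is a proper extension, take a countable $N\prec H_\theta$ in $V$ such that $G$ is $N$-generic and $N[G]$ contains representatives of all degrees $\le g$. Let $R$ consist of the reals $\le g$ in $N[G]$. Let the $\Phi_i(x)$ list the reals of the structures $L_\beta[A,x]$, where $\beta$ and $A$ range over the ordinals and sets of ordinals in the transitive collapse of $N$. In both cases elementarity gives (11).

By (11), for $z\in R$ the model $V[z]$ contains an enumeration of $\{y\in R:y\le z\}$, together with the order on that set.

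**Lemma 13.** *$R$ contains no chain of the order type of the rationals.*

*Proof.* Call a pair $a\le z$ from $R$ *wide* if there is such a chain between them. This is $\Sigma^1_1$, and so absolute to $V[z]$. For a wide pair choose $z'=\Phi_i(z)$ and $a'=\Phi_j(z)$, with least indices, such that $z'<a'$ and both $(a,z')$ and $(a',z)$ are wide.

Starting from one wide pair, each $r\in2^\omega\cap V$ now selects a nested sequence of wide pairs $(a_n,z_n)$. The sequence $y_r=\langle a_n:n<\omega\rangle$ belongs to every $V[z_n]$, so $a_n\le y_r\le z_n$. Different $r$ give different degrees. There are uncountably many $r$, a contradiction. $\square$

Call a sequence $(u_n)$ from $R$ *coherent* if $\langle u_k:k\ge n\rangle\in V[u_n]$ for every $n$.

**Lemma 14.** *Let $(u_n)$ be coherent, let $b,t\in R$, and suppose that $t\le b\oplus u_n$ for all $n$. Then there is $y$ below all the $u_n$ with $t\le b\oplus y$.*

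*Proof.* By bounding there are increasing $h,l\in V$ such that for every $n$, the real $t$ is the unique member of $\{\Phi_i(b\oplus u_n):i\le h(n)\}$ that extends $t|l(n)$. This is a Borel property of $(b,t,(u_n))$, coded in $V$. Write it as the projection of a closed set, and bound a witness by a function in $V$. We obtain a compact set $K$, coded in $V$, which contains our triple and all of whose members have the property.

On $K$, the data $b,u_n,t|l(n)$ determine $t$. By compactness there is $k\in V$ such that $b$, $u_n|k(n)$ and $t|l(n)$ determine $t|l(n+1)$ on $K$. Let $y=\langle u_n|k(n):n<\omega\rangle$. By coherence, $y\le u_n$ for all $n$.

The members of $K$ that agree with $b$, $y$ and $t|l(0)$ form a nonempty compact set coded in $V[b,y]$. It has a member in that model, and every member has second coordinate $t$. $\square$

A descending sequence need not be coherent, since $V[z_n]$ may not know which degree comes next. The following proof handles this by considering all plausible continuations at once. Its first conclusion is a form of Lubarsky's theorem [15].

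**Lemma 15.** *The lattice of degrees $\le g$ is complete and join-continuous.*

*Proof.* Let $z_0\ge z_1\ge\cdots$ be in $R$, and let $a_0\le a_1\le\cdots$ in $R$ be cofinal among its lower bounds. If there is no infimum (Case I), take the $a_n$ strictly increasing. If there is an infimum $e\in R$ (Case II), take $a_n=e$.

By bounding there is an increasing $h\in V$, with $h(m)>m$, such that for all $n\le m$ and all $i$:

(12)(i) $a_m$ and $z_m$ belong to $\{\Phi_j(z_n):j\le h(m)\}$;

(ii) if $\Phi_i(z_n)\le z_m$, then $\Phi_i(z_n)=\Phi_j(z_m)$ for some $j\le h(m+i)$;

(iii) if $i\le m$ and $\Phi_i(z_n)\le z_{h(m)}$, then $\Phi_i(z_n)\le a_{h(m)}$.

In $V$ define $n_0=m_0=0$ and
$$
n_{k+1}=h(n_k+m_k),\qquad h_k(i)=h(n_{k+1}+i),\qquad m_{k+1}=h_k\circ\dots\circ h_0(k+1).
$$
Consider the tree of finite sequences of pairs that begin with $(a_0,z_0)$, in which a pair $(a,z)$ at level $k$ may be followed by $(a',z')$ when:

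(13)(i) $a'\le z'$, and both belong to $\{\Phi_j(z):j\le h(n_{k+1})\}$;

(ii) $a<a'$ in Case I, and $a=a'$ in Case II;

(iii) whenever $\Phi_i(z)\le z'$, this real equals $\Phi_j(z')$ for some $j\le h_k(i)$, and if $i\le m_k$ it is also $\le a'$.

The tree is finitely branching, and by (12) the pairs $(a_{n_k},z_{n_k})$ form a branch. Let $T$ consist of the nodes that lie on infinite branches, with successors ordered by their least indices in (13)(i). If a node $s$ ends with $(a_s,z_s)$, the part of $T$ above $s$ can be computed in $V[z_s]$.

Along any branch $(a'_k,z'_k)$, every lower bound $c\in R$ of the $z'_k$ is below some $a'_k$. Indeed, let $c=\Phi_i(z_0)$. By (13)(iii), $c$ has an index at most $m_k$ relative to $z'_k$ once $k\ge i$. Then $c\le a'_{k+1}$.

In Case I take the leftmost branch. The sequence $\langle a'_k:k<\omega\rangle$ belongs to every $V[z'_k]$, so its degree is below some $a'_k$. It is also above $a'_{k+1}$, a contradiction. Thus every descending sequence has an infimum. Since the lattice is countable and has a greatest element, it is complete. Lemma 14 now says that (1) holds for coherent sequences.

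In Case II every branch has infimum $e$. For $s\in T$ and $k$ at least the level of $s$, let $u^s_k$ be the join, in order, of the reals $z_{s'}$ over the nodes $s'\supseteq s$ at level $k$. This is a coherent sequence. Let $e_s\le z_s$ be its infimum. Repeated use of (1) for coherent sequences shows that $e_s$ is the join of the $e_{s'}$ over the immediate successors $s'$ of $s$.

Call an interval *special* if it has the form $[w,w\vee e_s]$ with $e\le w$ and $e_s\not\le w$. We show that every special interval splits at an interior point into two special intervals.

Starting from $s_0=s$, let $s_{k+1}$ be the first successor of $s_k$ with $e_{s_{k+1}}\not\le w$. The sequence $(z_{s_k})$ is coherent, because above $s_k$ the test $e_{s'}\le w$ is equivalent to $e_{s'}\le w\wedge z_{s_k}$, and $V[z_{s_k}]$ contains a real of degree $w\wedge z_{s_k}$. Hence
$$
\bigwedge_k(w\vee z_{s_k})=w\vee e=w.
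$$
So for some $k$, the degree $w'=w\vee e_{s_k}$ is not above $e_s$. Both $[w,w']$ and $[w',w\vee e_s]$ are special.

Repeated splitting would contradict Lemma 13, so there is no special interval. In particular $e_s=e$ for the root $s$. Since $z_{n_k}\le u^s_k$, for every $b$ we have
$$
\bigwedge_n(b\vee z_n)\le\bigwedge_k(b\vee u^s_k)=b\vee e.
$$
The reverse inequality is trivial. $\square$

*Proof of Theorem 1 and Corollary 1.* A countable lattice of $V$ that is complete and join-continuous in $W$ is so in $V$. Thus Lemma 15 gives necessity in both statements.

Sufficiency in Theorem 1 is a case of Theorem 2. For Corollary 1, add a new greatest element $\top$ to $D$. Every countable subset of $D$ lies in a countable ideal $I$, and the sublattice $I\cup\{\top\}$ is complete and join-continuous because the principal ideals of $D$ are. So Theorem 2 realizes $D\cup\{\top\}$. $\square$
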